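\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[totalheight=22cm,totalwidth=14cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{sit}[thm]{Situation}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sH{{\mathscr H}}
\def\gm{{\mathfrak m}}
\def\al{\alpha}
\def\la{\lambda}
\def\pa{\partial}
\def\tr{{}^{\mathrm t}}

\title{Continuity of the radius of convergence of non-linear $p$-adic differential equations on Berkovich analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

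\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In complex analysis, a solution of a differential system which exists on a closed disk survives a small change of its initial value. Over a $p$-adic field this fails already for $\dot y=y$: the zero solution is entire, while every other solution has radius of convergence $|p|^{1/(p-1)}$. For a linear system one therefore considers the radius of convergence of a whole fundamental matrix. Baldassarri and Di Vizio \cite{BDV} studied this radius as a function on a Berkovich space. They proved that it is upper semicontinuous on Laurent domains of any dimension, and obtained continuity in dimension one. We show here that continuity holds for \emph{non-linear} systems, in any dimension, and on spaces which may have normal singularities.

We work in the following setting.

\begin{sit}\label{sit}
The field $k$ has characteristic $0$ and is complete for a non-trivial non-archimedean absolute value. Its residue characteristic $p$ is arbitrary; if $p>0$ we normalize $|p|=1/p$. The space $U=\cM(\sA)$ is strictly $k$-affinoid \cite{Be}, with $\sA=k\{z_1,\dots,z_n\}/(g_1,\dots,g_m)$, and $\Sigma=(\pa_1,\dots,\pa_d)$ is a family of commuting bounded $k$-derivations of $\sA$.
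\end{sit}

If $F_i\in k\{z\}^n$ lifts $\pa_iz$, then $\Sigma$ is the integrable system
\begin{equation}\label{system}
\frac{\pa z}{\pa t_i}=F_i(z)\quad(i=1,\dots,d),\qquad g(z)=0 .
\end{equation}
Non-autonomous systems, equations of higher order and equations with parameters take this form once enough coordinates are added. The formal solution with initial value $\xi\in U$ has coefficients in the residue field $K=\sH(\xi)$. It is
\[
\gamma_\xi(t)=\sum_{\al\in\N^d}(\pa^{[\al]}z)(\xi)\,t^\al ,\qquad \pa^{[\al]}=\pa^\al/\al!\, .
\]
The largest $\rho$ for which $\gamma_\xi$ defines a morphism from the open polydisk $D^d_K(0,\rho^-)$ to $U_K$ is the \emph{radius of existence}
\begin{equation}\label{R0}
R_0(\xi,\Sigma)=\inf_{|\al|\geq1}\,|(\pa^{[\al]}z)(\xi)|^{-1/|\al|}\in(0,\infty].
\end{equation}
This function of $\xi$ is upper semicontinuous (USC). The equation $\dot y=y$ shows that it need not be lower semicontinuous (LSC).

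To find the substitute for a fundamental matrix, we move the initial value infinitesimally. Let $T_\xi$ be the Zariski tangent space at $\xi$, that is, the space of bounded $k$-derivations $\sA\to\sH(\xi)$. The \emph{first variation} of $\gamma_\xi$ along $v\in T_\xi$ is the series $\sum_\al v(\pa^{[\al]}z)\,t^\al$. It solves the linearization of \eqref{system} along $\gamma_\xi$.

\begin{defn}\label{def}
The \emph{radius of convergence} $R(\xi,\Sigma)\in(0,\infty]$ is the largest $\rho\leq R_0(\xi,\Sigma)$ such that all first variations of $\gamma_\xi$ converge on $D^d_K(0,\rho^-)$.
\end{defn}

By the chain rule, it does not depend on the presentation of $\sA$. We usually omit $\Sigma$ from the notation.

This definition extends that of \cite{BDV}. There, $X$ is the generic fiber of an affine formal scheme with \'etale coordinates $x_1,\dots,x_d$. Let $V\subset X$ be an affinoid domain and let $\pa y/\pa x_i=G_iy$ be an integrable linear system of rank $\mu$ on $V$. Its radius at $\xi\in V$ is defined as $\min(\widetilde R(\xi),\delta(\xi,V))$, where $\widetilde R(\xi)$ is the radius of convergence of a fundamental matrix, and $\delta(\xi,V)\leq1$ is the radius of the largest open polydisk centered at $\xi$ and contained in $V_{\sH(\xi)}$. Take
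\[
U=V\times D^\mu(0,1^+),\qquad \pa_i=\frac{\pa}{\pa x_i}+\sum_j(G_iy)_j\frac{\pa}{\pa y_j}.
\]
The solution through $(\xi,0)$ is given by $x=x(\xi)+t$, $y=0$, so that $R_0(\xi,0)=\delta(\xi,V)$. Its first variations are spanned by its own partial derivatives and by the columns of a fundamental matrix. Hence
\begin{equation}\label{linear}
R(\xi,0)=\min(\widetilde R(\xi),\delta(\xi,V)).
\end{equation}

\medskip
Our main result (Theorem \ref{main}) is that \emph{in Situation \ref{sit}, the function $\xi\mapsto R(\xi,\Sigma)$ is continuous for the Berkovich topology whenever $U$ is normal, or merely unibranch}. We also prove (Theorem \ref{lsc}) that \emph{on any reduced $U$, the function $R$ is the lower semicontinuous envelope of $R_0$}. This is the $p$-adic form of continuous dependence on initial values: the radius of existence is continuous at $\xi$ if and only if the linearized system is solvable on the whole polydisk where $\gamma_\xi$ exists. For smooth $U$ the result is effective (Theorem \ref{smooth}): \emph{Taylor coefficients of order at most $N$ determine $\log\min(1,R)$ up to $O(\log N/N)$, uniformly on $U$}. In the special case \eqref{linear}, the semicontinuity theorem of \cite{BDV} on Laurent domains becomes continuity on all affinoid domains.

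Examples in \S\ref{examples} show that neither ``unibranch'' nor ``affinoid'' can be omitted, and that $R$ need not be controlled by a finite skeleton. For polynomial vector fields on the whole affine space, we deduce continuity of the untruncated radius for a generic field of each degree $\geq2$, and for a class of equations containing the first two Painlev\'e equations. For an arbitrary polynomial field we obtain only lower semicontinuity of the untruncated radius, and we leave its continuity open.

\medskip
The earlier continuity theorems known to us concern linear systems. After Christol and Dwork \cite{CD} and \cite{BDV}, Baldassarri \cite{Ba} proved continuity on curves. Pulita \cite{Pu}, Poineau and Pulita \cite{PP} and Kedlaya \cite{Ke} proved continuity and finiteness of all the radii on curves. Kedlaya and Xiao \cite{KX} described the generic radii along the skeleton of a polyannulus. The generic radius of a family of connections is continuous on the space of parameters; see Abe and Yu \cite[\S1.2 and \S6.1]{AY} and the work quoted there. For non-linear equations, lower bounds for the radius of an individual solution are found in \cite{SS,Bo,Dr}; our $R_0$ is close to Bost's size of a formal leaf \cite{Bo}. Dwork and Robba \cite{DR1} already used the linearized equation to continue solutions of non-linear ones.

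\medskip
As in \cite{BDV}, we use the effective bounds of Dwork and Robba \cite{DR2}, Dwork's generic line, and his transfer principle. Two further ingredients are needed. The first is a non-linear converse to the Dwork--Robba bounds (Proposition \ref{converse}). Its proof is Newton's iteration with doubling of the order, as in \cite{BK}, combined with the familiar device of shrinking the radius at each step. The second deals with singular points, where the tangent space is larger than the limits of nearby tangent spaces. We recover it from limits of infinitesimal neighborhoods of high order, in the spirit of Yasuda's higher Nash blowups \cite{Ya}.

\section{Generalities and notation}

The letter $K$ denotes a complete valued extension of $k$. The norm of a vector or matrix is the maximum of the norms of its entries, and $\|\ \|$ is the Gauss norm of a Tate algebra. We write $f'$ for the Jacobian matrix of $f$ with respect to $z$, and $f^{[\al]}$ for its divided derivatives. We put $\omega=|p|^{1/(p-1)}$ if $p>0$, and $\omega=1$ if $p=0$. In both cases $|1/s|\leq s$ for every integer $s\geq1$.

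For a series $u=\sum u_st^s\in K[[t]]$ in one variable, let
\[
|u|_{r,N}=\max_{s\leq N}|u_s|r^s,\qquad |u|_r=\sup_s|u_s|r^s .
\]
These are submultiplicative. The primitive $\int u$ without constant term satisfies $|\int u|_{r,N}\leq N|u|_{r,N}$ if $r\leq1$. If $f\in K\{r^{-1}t,z\}$ and $u\in K[[t]]^n$, then
\begin{equation}\label{subst}
|u|_{r,N}\leq1\quad\Longrightarrow\quad |f(t,u)|_{r,N}\leq\|f\| .
\end{equation}
We denote by $\cO_r$ the principal ideal domain $K\{r^{-1}t\}$, by $\cF_r\subset K((t))$ its fraction field, and by $K_r$ the completion of $\cF_r$ for the absolute value extending $|\ |_r$ on $\cO_r$. For $u\in\cF_r$ one has $|u^{[s]}|_r\leq r^{-s}|u|_r$, where $u^{[s]}=u^{(s)}/s!$. The only ideals of $\cO_r$ stable under $d/dt$ are $0$ and $\cO_r$, since differentiation lowers the order of a zero.

Multiplying all the $\pa_i$ by $a\in k^\times$ divides $R_0$ and $R$ by $|a|$. We call this \emph{rescaling}; it allows us to assume that any given finite radius is less than $1$.

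\subsection{Ground extension and unibranch spaces}

The functions $R_0$ and $R$ on $U_K$ are the pull-backs of those on $U$. For $\xi\in U$ and $K=\sH(\xi)$, let $\xi'\in U(K)$ be the canonical rational point above $\xi$.

We call $U$ \emph{unibranch} if, for every $K$ and every $a\in U(K)$, the completed local ring
\[
\widehat\cO_{U_K,a}=K[[w_1,\dots,w_n]]/(g(a+w))
\]
is a domain. This property is stable under ground extension. It implies that the local rings of $\sA$ are domains, so that $U$ is reduced and its connected components are of pure dimension. Affinoid algebras are excellent, and in characteristic $0$ ground extension preserves normality and pure dimension \cite{Du}. In particular, normal spaces are unibranch.

\begin{lemma}\label{cauchy}
Assume that $U$ is reduced and that $R_0\geq\rho$ on a neighborhood of $\xi$. Let $K=\sH(\xi)$ and $\sB=\cO_{U_K,\xi'}/\gm^{N+1}$, where $\gm$ is the maximal ideal. Then the image of $\sum_\al(\pa^{[\al]}z)\,t^\al$ in $\sB[[t]]^n$ converges for $|t|<\rho$. In particular $R(\xi)\geq\rho$.
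\end{lemma}

\begin{proof}
On a strictly affinoid neighborhood $V$ of $\xi$, the spectral norm of $\pa^{[\al]}z$ is at most $\rho^{-|\al|}$. The space $V$ is reduced, so its spectral norm is equivalent to its Banach norm \cite[7.3.2/10 and 6.2.4/1]{BGR}. The map $\sA\to\sB$ factors through a bounded map $\cO(V)\to\sB$, which gives the first assertion. The second is the case $N=1$.
\end{proof}

\subsection{Reduction to one independent variable}\label{line}

We use Dwork's generic line, as in \cite[\S4.2]{BDV}. Let $k'$ be the completion of $k(b_1,\dots,b_d)$ for the Gauss norm, and let $\pa=\sum b_i\pa_i$ on $U_{k'}$. For $\xi\in U$, the Gauss norm of $\sH(\xi)(b)$ defines a point $\sigma(\xi)\in U_{k'}$ above $\xi$, with
\[
\Big|\Big(\sum f_\al b^\al\Big)(\sigma(\xi))\Big|=\max_\al|f_\al(\xi)|\qquad(f_\al\in\sA).
\]
The map $\sigma$ is continuous, because $\sA\otimes_k k(b)$ is dense in $\cO(U_{k'})$. We have $\pa^{[s]}=\sum_{|\al|=s}b^\al\pa^{[\al]}$, and $T_\xi$ spans $T_{\sigma(\xi)}$. Therefore
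\[
R_0(\xi,\Sigma)=R_0(\sigma(\xi),\pa),\qquad R(\xi,\Sigma)=R(\sigma(\xi),\pa).
\]
So it is enough to prove either semicontinuity of $R$ when $d=1$.

\subsection{The linearized system}\label{variational}

Let $d=1$. We normalize $\|g\|\leq1$, choose a lift $F\in k\{z\}^n$ of $\pa z$, and write $\pa$ also for the derivation $f\mapsto f'F$ of $k\{z\}$. The bound $\|\pa^{[s]}z\|\leq(\|F\|/\omega)^s$ gives the trivial estimate $R\geq\omega/\|F\|$.

Fix $\xi$, and put $K=\sH(\xi)$ and $\gamma=\gamma_\xi$. For $f\in k\{z\}$ we have $f(\gamma)=\sum_s(\pa^{[s]}f)(\xi)t^s$. Set
\[
G=F'(\gamma),\qquad J=g'(\gamma),\qquad Y=\sum_s(\pa^{[s]}z)'(\xi)\,t^s .
\]
Then $\dot Y=GY$ and $Y(0)=1$. We identify $T_\xi$ with $\ker J(0)\subset K^n$; the first variation along $v$ is $Yv$. Since $\pa$ preserves the ideal of $U$, we have $g'F=Hg$ for some matrix $H$ over $k\{z\}$. Differentiating in $z$ gives
\begin{equation}\label{J}
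\pa(g')=Hg'-g'F'\ \text{ on }U,\qquad\text{hence}\qquad \dot J=H(\gamma)J-JG .
\end{equation}
Thus $JYv$ solves $\dot y=H(\gamma)y$, and $JYv=0$ for $v\in T_\xi$.

\begin{lemma}\label{rank}
If $r<R_0(\xi)$, there is a matrix $S$ over $\cO_r$ with $JSJ=J$. In particular $\ker J$ is a direct summand of $\cO_r^n$, whose fiber at $t=0$ is $T_\xi$.
\end{lemma}

\begin{proof}
By \eqref{J}, the ideal generated by the minors of $J$ of a given size is stable under $d/dt$. So the non-zero elementary divisors of $J$ are units.
\end{proof}

\section{The Dwork--Robba theorem and its converse}

\subsection{The growth estimate at a generic point}

For a linear system $\dot y=Gy$, define $G_0=1$, $G_{s+1}=\dot G_s+G_sG$ and $G_{[s]}=G_s/s!$. Solutions satisfy $y^{[s]}=G_{[s]}y$. We need the theorem of Dwork and Robba \cite{DR2} in a form which does not assume that all solutions converge.

\begin{prop}\label{DR}
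Let $0<\rho\leq1\leq c$, and let $G\in M_\mu(\cO_\rho)$ satisfy $|G|_\rho\leq c$. Let $y\in K_\rho^\mu$ be a $K_\rho$-linear combination of solutions of $\dot y=Gy$ lying in $\cF_\rho^\mu$. Then
\[
|G_{[s]}\,y|_\rho\leq(cs)^{\mu-1}\rho^{-s}|y|_\rho\qquad(s\geq1).
\]
\end{prop}

\begin{proof}
Fix $i$. The $i$-th coordinates of the solutions in $\cF_\rho^\mu$ form a $K$-vector space of dimension at most $\mu$. Lemma A of the appendix gives $h_{s,j}\in\cF_\rho$, with $|h_{s,j}|_\rho\leq s^{\mu-1}\rho^{j-s}$, such that every such solution satisfies
\[
(G_{[s]}y)_i=\sum_{j<\mu}h_{s,j}\,(G_jy)_i .
\]
This identity is $K_\rho$-linear in $y$. We conclude because $|G_j|_\rho\leq(c/\rho)^j$.
\end{proof}

\subsection{A converse for non-linear systems}

We now show that bounds on finitely many coefficients of a solution and of its linearization propagate to all coefficients, at the cost of a small loss of radius. The projector $e$ below serves to discard the directions normal to $U$. The basic case is $S=0$, where $e=1$ and $Y^\pm=Y^{\pm1}$.

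\begin{prop}\label{converse}
Let $0<r\leq1\leq c$. Let $F\in K\{r^{-1}t,z\}^n$, $g\in K\{z\}^m$ and $S\in M_{n\times m}(K\{z\})$ satisfy $\|F\|,\|S\|\leq c$ and $\|g\|\leq1$. Let $\gamma\in K[[t]]^n$ satisfy $|\gamma(0)|\leq1$, $\dot\gamma=F(t,\gamma)$ and $g(\gamma)=0$. Put $G=F'(t,\gamma)$ and $e=1-S(\gamma)g'(\gamma)$, and assume that
\[
e^2=e,\qquad \dot e=Ge-eG .
\]
Let $Y$ be the formal solution of $\dot Y=GY$, $Y(0)=1$, and put $Y^+=eY$, $Y^-=Y^{-1}e$. Suppose that, for some integer $N\geq1$ and some $M\geq1$,
\begin{equation}\label{hyp}
|\gamma|_{r,N}\leq1,\qquad |Y^\pm|_{r,N}\leq M .
\end{equation}
Then $|\gamma|_{\rho}\leq1$ and $|Y^\pm|_{\rho}\leq M$, where $\rho=r\,(4cNM^3)^{-4/N}$.
\end{prop}

\begin{proof}
Put $\kappa=2cNM^3$. We show that \eqref{hyp} remains true when $(r,N)$ is replaced by $(r\kappa^{-2/N},2N)$. The proposition follows by iteration, since
\[
\prod_{j\geq0}(2^j\kappa)^{-2/(2^jN)}=(2\kappa)^{-4/N}.
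\]

The assumption on $\dot e$ gives $eY=Ye(0)$. So, if $\dot w-Gw=E$ and $w(0)=0$, variation of constants gives
\begin{equation}\label{vc}
ew=Y^+\!\int Y^-E .
\end{equation}
If $t^N$ divides $E$, the terms of degree $\leq2N$ on the right involve only coefficients of $Y^\pm$ of degree $\leq N$. For such $E$, and $r'\leq r$, we therefore have
\begin{equation}\label{vcest}
\Big|Y^+\!\int Y^-E\Big|_{r',2N}\leq 2NM^2\,|E|_{r',2N}.
\end{equation}

We first treat $\gamma$. Write $\gamma=P+w$, where $P$ is a polynomial of degree $\leq N$ and $t^{N+1}$ divides $w$. Taylor's formula at $\gamma$ gives, modulo $t^{2N+2}$,
\[
\dot w-Gw\equiv E:=F(t,P)-\dot P,\qquad (1-e)w\equiv-S(\gamma)\,g(P).
\]
The series $E$ is divisible by $t^N$, and $\dot P$ has degree $<N$. So $E$ is the part of $F(t,P)$ of degree $\geq N$, and $|E|_r\leq c$. By \eqref{vc} and \eqref{vcest}, $|ew|_{r,2N}\leq2cNM^2$. Moreover $t^{N+1}$ divides $g(P)$ and $|g(P)|_r\leq1$, so \eqref{subst} gives $|(1-e)w|_{r,2N}\leq c$. Hence $|w|_{r,2N}\leq\kappa$. Put $r_1=r\kappa^{-1/N}$. Since $t^{N+1}$ divides $w$, we get
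\[
|\gamma|_{r_1,2N}\leq1,\qquad\text{and then}\qquad |G|_{r_1,2N}\leq c,\quad |1-e|_{r_1,2N}\leq c .
\]

Next write $Y^+=Q+W$ in the same way. As $\dot Y^+=GY^+$ and $(1-e)Y^+=0$, we have
\[
\dot W-GW=GQ-\dot Q,\qquad (1-e)W=-(1-e)Q .
\]
Here $GQ-\dot Q$ is the part of $GQ$ of degree $\geq N$. Both right-hand sides thus have $|\ |_{r_1,2N}\leq cM$. By \eqref{vc} and \eqref{vcest}, $|W|_{r_1,2N}\leq\kappa$. Hence $|Y^+|_{r_2,2N}\leq M$ for $r_2=r_1\kappa^{-1/N}$.

Finally, the last paragraph also applies with $(-\tr G,\tr e,\tr Y^-,\tr Y^+)$ in place of $(G,e,Y^+,Y^-)$. It gives $|Y^-|_{r_2,2N}\leq M$.
\end{proof}

\section{Continuity of $\xi\mapsto R(\xi,\Sigma)$ on smooth spaces}

Assume in this section that $U$ is smooth, in the sense that $\Omega^1_U$ is locally free of rank equal to the local dimension; $U$ may have a boundary. Then there is a matrix $S$ over $k\{z\}$ with $g'Sg'=g'$ on $U$. The matrix $e=1-Sg'\in M_n(\sA)$ is a projector, and $e(\xi)$ has image $T_\xi$.

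\begin{lemma}\label{lift}
For every bounded derivation $\pa$ of $\sA$, the lift $F$ of $\pa z$ can be chosen so that $\pa e=F'e-eF'$ on $U$.
\end{lemma}

\begin{proof}
Start from any lift, and put $\Delta=\pa e-F'e+eF'\in M_n(\sA)$. Applying $\pa$ to $g'e=0$ and using \eqref{J}, we find $g'\Delta=0$, so $\Delta=e\Delta$. Also $e\Delta e=e(\pa e)e=0$. Thus $\Delta=e\Delta(1-e)=e\Delta Sg'$. Let $B$ be a lift of $-\Delta S$ to $k\{z\}$, and replace $F$ by $F+Bg$. On $U$ this adds $Bg'$ to $F'$, and so adds $-eBg'=\Delta$ to $F'e-eF'$.
\end{proof}

Choose such a lift $F_i$ for each $\pa_i$, and a constant $c\geq\max(1,\|S\|,\|F_1\|,\dots,\|F_d\|)$. Apply \S\ref{variational} to $F=\sum b_iF_i$ at the point $\sigma(\xi)$ of \S\ref{line}, and put $Y^+=e(\gamma)Y$ and $Y^-=Y^{-1}e(\gamma)$. The coefficients $\gamma_s$ and $Y_s^\pm$ of $t^s$ are the values at $\sigma(\xi)$ of matrices over $\sA[b]$ which do not depend on $\xi$. So each of $|\gamma_s|$ and $|Y^\pm_s|$ has the form $\max|f(\xi)|$, with $f$ running over a finite subset of $\sA$. Consequently
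\[
R_N(\xi)=\min_{1\leq s\leq N}\ \min\left(1,\ |\gamma_s|^{-1/s},\ \Big(\frac{(cN)^n}{\max(|Y_s^+|,|Y_s^-|)}\Big)^{1/s}\right)
\]
is a continuous positive function on $U$, for each $N\geq1$.

\begin{thm}\label{smooth}
If $U$ is smooth, then for all $N\geq1$ and $\xi\in U$
\[
(2cN)^{-16n/N}\,R_N(\xi)\ \leq\ \min(1,R(\xi,\Sigma))\ \leq\ R_N(\xi).
\]
In particular $\xi\mapsto R(\xi,\Sigma)$ is continuous on $U$.
\end{thm}

\begin{proof}
We write $e$ for $e(\gamma)$. Since $|Y^\pm(0)|\leq c$, condition \eqref{hyp} holds with $r=R_N(\xi)$ and $M=(cN)^n$. The first variation along a tangent vector $v$ is $Yv=Y^+v$. So Proposition \ref{converse} gives the left inequality, because $4cNM^3\leq(2cN)^{4n}$.

Now let $\rho<\min(1,R(\xi))$. Then $|\gamma|_\rho\leq1$, and $G$, $e$, $Y^+$ have entries in $\cO_\rho$. We claim that $Y^-$ has entries in $\cF_\rho$. Let $V$ be a constant matrix whose columns form a basis of the image of $e(0)$. We can write $Y^-=e(0)Y^{-1}=VZ$, and then $e=(YV)Z$. The matrix $YV$ has entries in $\cO_\rho$ and independent columns, so the claim follows from Cramer's rule.

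We have $e=Y^+Y^-$. So the columns of $e$ are $\cF_\rho$-linear combinations of the columns of $Y^+$, which are solutions of $\dot y=Gy$. Proposition \ref{DR} gives
\[
|Y^+_s|=|(G_{[s]}e)(0)|\leq|G_{[s]}e|_\rho\leq c\,(cs)^{n-1}\rho^{-s}.
\]
The same argument for $-\tr G$ and $\tr e=\tr Y^-\,\tr Y^+$ gives the same bound for $Y^-_s$. Hence $\rho\leq R_N(\xi)$, which proves the right inequality.

Thus $\min(1,R)$ is a uniform limit of continuous functions. By rescaling, $\min(\rho,R)$ is continuous for arbitrarily large $\rho$. So $R$ is continuous as a map to $(0,\infty]$.
\end{proof}

\begin{cor}
In the setting of \eqref{linear}, the functions $\delta(\xi,V)$ and $\min(\widetilde R(\xi),\delta(\xi,V))$ are continuous on every affinoid domain $V\subset X$.
\end{cor}

\begin{proof}
Ground extension is a topological quotient map \cite[Lemma 2.1]{BDV}, so we may assume that $V$ is strictly affinoid. Apply the theorem and \eqref{linear}. The function $\delta$ is the case $G_i=0$.
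\end{proof}

\section{The singular case}

\subsection{Lower semicontinuity of $\xi\mapsto R(\xi,\Sigma)$}

On a singular space there is no global projector onto the tangent spaces. We shall instead alter the equation off $U$, by a term depending on $t$, so that its full linearization along one given solution becomes solvable.

\begin{thm}\label{lsc}
In Situation \ref{sit}, the function $R$ is LSC. If $U$ is reduced, then
\[
R(\xi)=\sup_{V}\ \inf_{\eta\in V}R_0(\eta),
\]
where $V$ runs over the neighborhoods of $\xi$. In that case $R_0$ is continuous at $\xi$ if and only if $R_0(\xi)=R(\xi)$.
\end{thm}

\begin{proof}
The formula follows from the first assertion, the inequality $R\leq R_0$ and Lemma \ref{cauchy}. The last assertion follows from the formula, as $R_0$ is USC.

To prove the first assertion we may assume that $d=1$. Let $0<\rho<r<R(\xi)$; after rescaling, $r\leq1$. We show that $R\geq\rho$ near $\xi$, using the notation of \S\ref{variational}.

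Let $Y_1$ be the matrix of the first variations along a basis of $T_\xi$. It has entries in $\cO_r$. The ideal of its maximal minors is non-zero and stable under $d/dt$, so it is the unit ideal. Hence the columns of $Y_1$ span a direct summand of $\cO_r^n$. This summand lies in $\ker J$ and has the same rank by Lemma \ref{rank}, so it equals $\ker J$. Complete $Y_1$ to a matrix $Z\in GL_n(\cO_r)$. Then $\Delta=\dot ZZ^{-1}-G$ vanishes on $\ker J$. With $S$ as in Lemma \ref{rank}, we get $\Delta=BJ$, where $B=\Delta S$. After replacing $Z$ by $ZZ(0)^{-1}$, we have
\[
\dot Z=(G+BJ)Z,\qquad Z(0)=1,\qquad Z\in GL_n(\cO_r).
\]
Choose $c>\max(1,\|F\|,|B|_r)$ and $M>\max(|Z|_r,|Z^{-1}|_r)$. Then choose $N$ so large that $r(4cNM^3)^{-4/N}>\rho$.

For $\eta\in U$, and a matrix $C=\sum_{s<N}C_st^s$ over $\sH(\eta)[t]$, consider the system
\begin{equation}\label{modified}
\dot z=F(z)+C(t)\,g(z).
\end{equation}
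It still has the solution $\gamma_\eta$. Its linearization along $\gamma_\eta$ has the matrix $F'(\gamma_\eta)+Cg'(\gamma_\eta)$. Let $Z_{\eta,C}$ be the fundamental matrix of this linearization which equals $1$ at $t=0$. The coefficients of $Z_{\eta,C}^{\pm1}$ are given by fixed polynomials over $\sA$ in the entries of the $C_s$, evaluated at $\eta$. Consider the finitely many strict inequalities
\begin{equation}\label{strict}
|C|_r<c,\qquad |Z_{\eta,C}^{\pm1}|_{r,N}<M,\qquad |\gamma_\eta-\gamma_\eta(0)|_{r,N}<1 .
\end{equation}
They hold when $\eta=\xi$ and $C\equiv B \bmod t^N$, because then $Z_{\xi,C}\equiv Z\bmod t^{N+1}$, and $r<R_0(\xi)$. The fractions $f(\xi)/h(\xi)$, with $f,h\in\sA$ and $h(\xi)\neq0$, are dense in $\sH(\xi)$. So \eqref{strict} holds at $\xi$ for some $C$ whose coefficients are such fractions. By continuity it holds at every $\eta$ near $\xi$, with the same fractions evaluated at $\eta$.

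For such $\eta$, apply Proposition \ref{converse}, in its basic case $e=1$, to \eqref{modified}. It shows that $|\gamma_\eta|_\rho\leq1$ and that $Z_{\eta,C}$ converges for $|t|\leq\rho$. The first variation of $\gamma_\eta$ along $v\in T_\eta$ is killed by $g'(\gamma_\eta)$. It therefore solves the linearization of \eqref{modified}, and equals $Z_{\eta,C}\,v$. Thus $R(\eta)\geq\rho$.
\end{proof}

\begin{rmk}
A semicontinuous function on a compact Hausdorff space is continuous on a dense $G_\delta$. So $R=R_0$ on such a set if $U$ is reduced. Equality also holds at Dwork's generic points. Indeed, let $U$ be an affinoid domain in $\A^n_k$, and let $\xi\in U$ be the maximal point of a polydisk with positive radii. A whole neighborhood of $\xi'$ lies above $\xi$, so $R_0$ is constant near $\xi'$, and $R(\xi)=R_0(\xi)$.
\end{rmk}

\subsection{The growth estimate for higher variations}

Let $d=1$ and $c=\max(1,\|F\|)$. For a complete valued extension $L$ of $k$, we identify a linear form $\la$ on $L[[w]]/(w)^{N+1}$ with the vector $(\la(w^\al))_{|\al|\leq N}\in L^\nu$, where $\nu=\binom{N+n}{n}$. This defines its norm $|\la|$.

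\begin{lemma}\label{jets}
Let $U$ be reduced, of pure dimension $q$. Let $\xi\in U$, $K=\sH(\xi)$ and $\rho<\min(1,R(\xi))$. Put $L=K_\rho$, and let $\zeta\in U(L)$ be the point with coordinates $\gamma_\xi\in\cO_\rho^n\subset L^n$. For every $N\geq1$ there is an $L$-vector space $\Lambda_N$ of linear forms on $L[[w]]/(w)^{N+1}$ such that:
\begin{enumerate}
\item[(a)] $\dim\Lambda_N\geq\binom{N+q}{q}$;
\item[(b)] $\Lambda_N$ is stable under the maps $\la\mapsto\la(w_j\,\cdot\,)$, and its elements kill $g(\zeta+w)$;
\item[(c)] $\big|\la\big((\pa^{[s]}z)(\zeta+w)\big)\big|\leq(cs)^{\nu-1}\rho^{-s}|\la|$ for all $\la\in\Lambda_N$ and $s\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sB=\cO_{U_K,\xi'}/\gm^{N+1}$. The graded ring of $\cO_{U_K,\xi'}$ contains a polynomial ring in $q$ variables of degree one, by Noether normalization. So $\dim_K\sB\geq\binom{N+q}{q}$.

Let $\Gamma$ be the image of $\sum_s(\pa^{[s]}z)t^s$ in $\sB[[t]]^n$. By Theorem \ref{lsc} and Lemma \ref{cauchy}, its entries lie in $\sB\otimes_K\cO_\rho$. The entries of $u=\Gamma-\gamma$ lie in $\gm\sB\otimes_K\cO_\rho$, so $u^\al=0$ for $|\al|>N$. For $f\in k\{z\}$ we have
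\begin{equation}\label{taylor}
\sum_{|\al|\leq N}f^{[\al]}(\gamma)\,u^\al=\sum_s(\pa^{[s]}f)\,t^s\quad\text{in }\sB[[t]].
\end{equation}
Indeed, both sides are ring homomorphisms in $f$ which are coefficientwise continuous and agree on $z$. Let $\phi:L[[w]]/(w)^{N+1}\to\sB\otimes_KL$ be the $L$-algebra homomorphism $w\mapsto u$. By \eqref{taylor},
\[
\phi(g(\zeta+w))=0,\qquad \phi\big((\pa^{[s]}z)(\zeta+w)\big)=\Gamma^{[s]}=\gamma^{[s]}+u^{[s]} .
\]

Let $\Lambda_N$ be the space of forms vanishing on the ideal $\ker\phi$. It satisfies (b). It is spanned over $L$ by the vectors
\[
y^\ell=\ell\circ\phi=(\ell(u^\al))_{|\al|\leq N}\in\cO_\rho^\nu,\qquad \ell\in\mathrm{Hom}_K(\sB,K).
\]
The entries of $u(0)=z-z(\xi')$ generate $\sB$, so $\ell\mapsto y^\ell(0)$ is injective. When $\ell$ runs over a basis, some maximal minor of the $y^\ell$ is therefore a non-zero element of $\cO_\rho$. This proves (a).

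We have $\dot u=\sum_{\beta\neq0}F^{[\beta]}(\gamma)u^\beta$. By the Leibniz rule, all the $y^\ell$ solve one linear system $\dot y=\mathbf Gy$, with $\mathbf G\in M_\nu(\cO_\rho)$ and $|\mathbf G|_\rho\leq c$. For $\la=y^\ell$ we get
\[
\la\big((\pa^{[s]}z_j)(\zeta+w)\big)=\gamma_j^{[s]}\,\la(1)+(\mathbf G_{[s]}\la)(w_j).
\]
By linearity this holds for all $\la\in\Lambda_N$. Now (c) follows from Proposition \ref{DR} and the bound $|\gamma^{[s]}|_\rho\leq\rho^{-s}$.
\end{proof}

\subsection{Continuity of $\xi\mapsto R(\xi,\Sigma)$ on unibranch spaces}

The constants in Lemma \ref{jets} do not depend on $\xi$. This allows us to pass to the limit.

\begin{thm}\label{main}
In Situation \ref{sit}, assume that $U$ is unibranch, for instance normal. Then $\xi\mapsto R(\xi,\Sigma)$ is a continuous map from $U$ to $(0,\infty]$.
\end{thm}

\begin{proof}
By Theorem \ref{lsc}, it remains to show that $R$ is USC. We may assume that $d=1$ and that $U$ is connected, of pure dimension $q$. Let $(\xi_i)$ be a net converging to $\xi$, with $R(\xi_i)\geq\rho_1$ for all $i$, where $0<\rho_1<\infty$. After rescaling, $\rho_1\leq1$. Since $R_0$ is USC, $R_0(\xi)\geq\rho_1$. Fix $\rho<\rho_1$. We must prove that $R(\xi)\geq\rho$.

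\smallskip
\emph{Step 1: passage to the limit.} Lemma \ref{jets} at $\xi_i$ gives a field $L_i=\sH(\xi_i)_\rho$, a point $\zeta_i\in U(L_i)$ and spaces $\Lambda_{N,i}$. Choose an ultrafilter on the index set which contains the tails of the net, and take all limits along it. Let $L$ be the ring of bounded families $(x_i)\in\prod L_i$, modulo those with $\lim|x_i|=0$. It is a field, complete for the absolute value $\lim|x_i|$.

Let $K=\sH(\xi)$. For $\sum f_st^s\in\sA[t]$, the family $(\sum f_s(\xi_i)t^s)_i$ has absolute value $\max|f_s(\xi)|\rho^s$. The resulting map $\sA[t]\to L$ therefore induces an isometric embedding $K_\rho\subset L$. Let $\zeta=(\zeta_i)\in L^n$. The terms of degree $s$ of the series $\gamma_{\xi_i}$ have absolute value at most $(\rho/\rho_1)^s$ in $L_i$. So $\zeta$ is the image of $\gamma_\xi\in\cO_\rho^n$. Approximation by polynomials shows that $f(\zeta)=(f(\zeta_i))$ for all $f\in k\{z\}$.

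Let $\Lambda_N\subset L^\nu$ be the space of classes of bounded families $\la_i\in\Lambda_{N,i}$. It inherits properties (b) and (c) at $\zeta$. It also inherits (a). Indeed, by choosing a minor of largest absolute value, we find a basis of $\Lambda_{N,i}$ whose matrix has norm $1$ and contains an identity block of full size. The size and position of this block are constant on a set of the ultrafilter, so the limit vectors are independent.

\smallskip
\emph{Step 2: the spaces $\Lambda_N$ span all tangent vectors at $\zeta$.} The ring $O=L[[w]]/(g(\zeta+w))$ is a complete local domain of dimension $q$; let $\gm$ be its maximal ideal. By (b), the common kernel of the forms in $\Lambda_1+\dots+\Lambda_N$ is an ideal $I_N$ of $O$, containing $\gm^{N+1}$. Put $I=\bigcap_NI_N$. By (a),
\[
\dim_LO/(I+\gm^{N+1})\ \geq\ \dim_LO/I_N\ \geq\ \binom{N+q}{q}\qquad(N\geq1).
\]
So $O/I$ has Krull dimension at least $q$. Since $O$ is a domain of dimension $q$, this forces $I=0$.

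Chevalley's lemma \cite[Ch.~VIII, Thm.~13]{ZS} says that, in a complete noetherian local ring, a decreasing sequence of ideals with zero intersection eventually lies in any given power of the maximal ideal. So $I_N\subset\gm^2$ for some $N$. A vector $v\in L^n$ with $g'(\zeta)v=0$ defines the linear form $h\mapsto h'(0)v$ on $O$. This form kills $\gm^2$, hence $I_N$, and so it belongs to $\Lambda_1+\dots+\Lambda_N$. By (c),
\begin{equation}\label{generic}
\limsup_{s\to\infty}\,|(\pa^{[s]}z)'(\zeta)\,v|^{1/s}\leq\rho^{-1}.
\end{equation}

\smallskip
\emph{Step 3: transfer from $\zeta$ to $\xi$.} Let $v_0\in T_\xi$. By Lemma \ref{rank} there is $v\in\cO_\rho^n$ with $g'(\gamma_\xi)v=0$ and $v(0)=v_0$. Seen in $L^n$, the vector $v$ satisfies $g'(\zeta)v=0$. Moreover
\[
|(\pa^{[s]}z)'(\xi)\,v_0|\ \leq\ |(\pa^{[s]}z)'(\gamma_\xi)\,v|_\rho\ =\ |(\pa^{[s]}z)'(\zeta)\,v| .
\]
By \eqref{generic}, the first variation along $v_0$ converges for $|t|<\rho$. Hence $R(\xi)\geq\rho$.
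\end{proof}

\section{Polynomial systems and counterexamples}

\subsection{The untruncated radius of a polynomial system}

Let $\dot z=F(z)$, with $F\in k[z]^n$. For $\xi$ in the analytic affine space $\A^n_k$, let $\widetilde R(\xi)\in(0,\infty]$ be the radius of convergence, in the usual sense, of the pair of series $(\gamma_\xi,Y)$ of \S\ref{variational}.

\begin{thm}\label{poly}
The function $\widetilde R$ is LSC on $\A^n_k$. It is continuous in each of the following cases.
\begin{enumerate}
\item[(i)] $F$ has degree $l\geq2$, and its homogeneous part of degree $l$ has no zero other than $0$ over an algebraic closure of $k$.
\item[(ii)] $F$ is the system, in the coordinates $z=(x,y,\dots,y^{(h-1)})$, attached to an equation
\[
y^{(h)}=a(x)\,y^l+Q(x,y,\dots,y^{(h-1)}),
\]
where $l\geq2$, $0\neq a\in k[x]$, and $Q$ is a polynomial of total degree $<l$ in $y,\dots,y^{(h-1)}$.
\end{enumerate}
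\end{thm}

Case (ii) includes $y''=6y^2+x$ and $y''=2y^3+xy+\al$.

\begin{proof}
For $\theta\in|k^\times|$, let $U_\theta$ be the closed polydisk of radius $\theta$, and let $R^\theta$ be the radius of Definition \ref{def} on $U_\theta$. It is continuous. On $U_{\theta_0}$ we have $\widetilde R=\sup_{\theta\geq\theta_0}R^\theta$, so $\widetilde R$ is LSC.

Fix $\theta_0$. We claim that in cases (i) and (ii), for each $\rho>0$, there is $\theta(\rho)\geq\theta_0$ such that every solution $\gamma\in\cO_\rho^n$ with $|\gamma(0)|\leq\theta_0$, over any $K$, satisfies $|\gamma|_\rho\leq\theta(\rho)$. Granting this, in $U_{\theta_0}$ the set
\[
\{\widetilde R\geq\rho_1\}=\bigcap_{\rho<\rho_1}\{R^{\theta(\rho)}\geq\rho\}
\]
is closed, and $\widetilde R$ is USC.

In case (i), the Nullstellensatz gives $c_0,\theta_1>0$ such that $|F(z)|\geq c_0|z|^l$ whenever $|z|\geq\theta_1$, over any valued extension of $k$. Apply this in $K_\rho$. Since $|F(\gamma)|_\rho=|\dot\gamma|_\rho\leq|\gamma|_\rho/\rho$, the claim follows.

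In case (ii), $x=x(0)+t$. So $|x|_\rho\leq\max(\theta_0,\rho)$ and $|a(x)|_\rho\geq|a_0|\rho^{\deg a}$, where $a_0$ is the leading coefficient of $a$. Also $|y^{(j)}|_\rho\leq\rho^{-j}|y|_\rho$. The equation then gives $|y|_\rho^l\leq C\max(1,|y|_\rho)^{l-1}$, with $C$ depending only on the equation, $\theta_0$ and $\rho$. The claim follows again.
\end{proof}

We do not know whether $\widetilde R$ is continuous for every polynomial $F$.

\subsection{Limits of the continuity theorem}\label{examples}

\emph{Two branches.} Let $U=\{xy=0\}$ in the closed unit bidisk, and $\pa=x\,\pa/\pa x$. Then $R=\infty$ on the punctured $y$-axis, while $R=\omega$ at the origin. So Theorem \ref{main} fails for reduced spaces in general.

\smallskip
\emph{Non-affinoid domains.} Definition \ref{def} makes sense on any analytic domain of $\A^2_k$. Take $\pa=\pa/\pa x$, so that $R$ is the radius of the largest open disk in the $x$-direction contained in the domain. Let $\pi\in k$, with $0<|\pi|<1$. On the compact domain $\{|\pi|\leq\max(|x|,|y|)\leq1\}$, we have $R(\pi,y)=|\pi|$ for $|y|<|\pi|$, and $R(\pi,y)=1$ for $|y|\geq|\pi|$. So $R$ is not LSC.

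Next suppose that $a_1,a_2,\dots\in k$ are elements of the valuation ring with distinct residues. The domain
\[
\Big\{|y|\leq1,\ \ |x|\prod_j|y-a_j|<1\Big\}
\]
is an increasing union of affinoids. The points $a_j$ converge to the maximal point $\eta$ of the unit disk. We have $R(0,a_j)=\infty$ and $R(0,\eta)=1$, so $R$ is not USC.

\smallskip
\emph{No finite skeleton.} Let $p>0$. On the closed unit polydisk with coordinates $x,y,\la$, consider
\[
\dot x=-x^2,\qquad\dot y=\la xy,\qquad\dot\la=0 .
\]
At $(1,0,\la)$ the solution has $x=(1+t)^{-1}$, and $Y$ is diagonal with entries $(1+t)^{-2}$, $(1+t)^\la$, $1$. It is classical that $(1+t)^\la$ converges on the open unit disk exactly when $\la\in\Z_p$ \cite[Ch.~IV]{DGS}. Thus, on the $\la$-disk, the level set $\{R=1\}$ is $\Z_p$. It is an infinite set of rigid points with empty interior, so $R$ is not locally constant outside a finite graph. The finiteness theorems of \cite{Pu,PP,Ke} therefore do not extend to Situation \ref{sit}.

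\section*{Appendix. The scalar form of the Dwork--Robba theorem}
\addcontentsline{toc}{section}{Appendix. The scalar form of the Dwork--Robba theorem}

The following lemma and its proof are due to Dwork and Robba \cite{DR2}; see also \cite[IV.3]{DGS}. We include the argument because we use it in every residue characteristic.

\begin{lemmaA}
Let $\mu\geq1$, and let $W\subset\cF_\rho$ be a $K$-vector space of dimension at most $\mu$. For every $s\geq0$ there are $h_{s,0},\dots,h_{s,\mu-1}\in\cF_\rho$ such that
\[
u^{[s]}=\sum_{j<\mu}h_{s,j}\,u^{(j)}\quad\text{for all }u\in W,\qquad |h_{s,j}|_\rho\leq\max(1,s)^{\mu-1}\rho^{j-s}.
\]
\end{lemmaA}

\begin{proof}
We may assume that $s\geq1$ and that $W$ contains some $u_1\neq0$. If $\mu=1$, take $h_{s,0}=u_1^{[s]}/u_1$. If $\mu>1$, the derivatives of the quotients $u/u_1$, for $u\in W$, form a space of dimension at most $\mu-1$. Let $\tilde h_{i,j}$ be the functions attached to it by induction. The Leibniz rule gives
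\[
u^{[s]}=\frac{u_1^{[s]}}{u_1}\,u+\sum_{i=1}^s\frac{u_1^{[s-i]}}{i}\sum_{j<\mu-1}\tilde h_{i-1,j}\sum_{l\leq j+1}\binom{j+1}{l}\Big(\frac1{u_1}\Big)^{(j+1-l)}u^{(l)} .
\]
The first coefficient has absolute value at most $\rho^{-s}$. In the triple sum, each coefficient of $u^{(l)}$ has absolute value at most
\[
s\,\rho^{i-s}\cdot s^{\mu-2}\rho^{j-i+1}\cdot\rho^{l-j-1}=s^{\mu-1}\rho^{l-s}.\qedhere
\]
\end{proof}

\end{document}
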